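\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde O}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\Track}{\textsc{Track}}
\newcommand{\Focus}{\textsc{Focus}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\Swap}{Swap}

\title{The Space Complexity of Swap Regret: Oblivious Versus Adaptive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online learning with experts, an algorithm follows one of $n$ experts on each of $T$ days. Its swap regret is the most it could have gained per day by replacing each expert it followed with another, according to a fixed rule. This is the notion of regret that leads to correlated equilibria in games. For the weaker notion of external regret, polylogarithmic space is known to suffice on oblivious inputs, and about $\sqrt n$ space on adaptive inputs.

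We show that swap regret is much more demanding. Against an adaptive adversary, every randomized algorithm with $n^{\alpha}$ bits of space, $\alpha<1$, has constant swap regret however long it runs. Known deterministic algorithms are therefore optimal up to a factor $n^{o(1)}$.

On oblivious inputs, sublinear space is enough, but the price in time is steep and has infinitely many thresholds. For every integer $k\ge1$ and every $\alpha$ with $1-\frac1k<\alpha<1-\frac1{k+1}$, the number of days needed to reach a small constant swap regret $R$ in space $n^\alpha$ is $n^{\Theta(R^{-1/k})}$. Finally, $\tO(n/R)$ space allows $\poly(n,1/R)$ days, so polynomial convergence begins at nearly linear space.
\end{abstract}

\section{Introduction}
Consider an algorithm that follows one of $n$ experts on each of $T$ days. On day $t$ it picks $i_t\in[n]$, sees a reward vector $r_t\in[0,1]^n$, and earns $r_t(i_t)$. Its \emph{swap regret} is
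\[
\E\Big[\frac1T\max_{\phi:[n]\to[n]}\ \sum_{t}\big(r_t(\phi(i_t))-r_t(i_t)\big)\Big].
\]
Allowing only constant maps $\phi$ gives \emph{external regret}, the usual comparison with the best single expert. The stronger notion matters when the environment responds to the algorithm. If all players in a repeated game have vanishing swap regret, their empirical play approaches the set of correlated equilibria \cite{FV97,HM00}. Vanishing swap regret also limits what a strategic opponent can extract from a learner \cite{DSS19}.

There are two main approaches to swap regret. The classical one keeps a number for every pair of experts, and reaches swap regret $R$ in $O(n\log n/R^2)$ days \cite{BM07}. The more recent one runs $O(1/R)$ copies of multiplicative weights on nested time scales \cite{DDFG24,PR24}. It uses $\tO(n)$ space for fixed $R$, but the number of days is exponential in $1/R$. Both approaches compute their distribution over experts deterministically and use randomness only to sample from it.

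\paragraph{Memory bounds.}
Srinivas, Woodruff, Xu and Zhou \cite{SWXZ22} asked whether a learner needs to keep a number for every expert at all. For external regret it does not. Following the first sublinear-space algorithm for general inputs \cite{PZ23}, Peng and Rubinstein \cite{PR23} reached external regret $R$ in $\tO(n/R^2)$ days with polylogarithmic space. This holds on \emph{oblivious} inputs, where all rewards are fixed in advance.

\paragraph{Adaptive inputs and determinism.}
An \emph{adaptive} input is produced by an adversary. Day $t$ then has three steps:
\begin{enumerate}
\item The adversary picks $r_t$, knowing $i_1,\dots,i_{t-1}$.
\item The algorithm picks $i_t$ from its memory and its random bits.
\item The algorithm sees $r_t$ and updates its memory. The adversary sees $i_t$.
\end{enumerate}
Woodruff, Zhang and Zhou \cite{WZZ23} compared deterministic algorithms with randomized algorithms that are robust to adaptive inputs. For binary prediction with an accurate best expert, they found that randomization can save space. In the game above, the space needed for vanishing external regret is $\widetilde\Theta(\sqrt n)$ \cite{PR23}. These results leave open whether any such saving is possible for swap regret.

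\subsection{Our Contributions}

\paragraph{A tight bound for adaptive inputs.}
Against an adaptive adversary, there is no polynomial saving over deterministic algorithms.

\begin{theorem}[Memory lower bound for adaptive inputs]\label{thm:adaptive}
For every $\alpha<1$ there is $R_\alpha>0$ such that, for all large $n$ and every $T$, every algorithm with space $n^\alpha$ has swap regret at least $R_\alpha$ on some adaptive input.
\end{theorem}

The algorithms of \cite{DDFG24,PR24} match the exponent. The best earlier lower bound that we know of is the bound $\widetilde\Omega(\sqrt n)$ inherited from external regret.

\paragraph{A tight trade-off for oblivious inputs.}
On oblivious inputs, space can be traded for time.

\begin{theorem}[Space--time trade-off for oblivious inputs]\label{thm:oblivious}
Fix an integer $k\ge1$.
\begin{enumerate}
\item[(1)] For every $\alpha<\frac{k}{k+1}$ there is $c>0$ such that the following holds for all large $n$ and all $R\in[n^{-c},c]$. If an algorithm with space $n^\alpha$ has swap regret at most $R$ on every oblivious input of length $T$, then $T\ge n^{cR^{-1/k}}$.
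\item[(2)] There is $C=C(k)$ such that, for every fixed $R\in(0,1)$, all large $n$ and all $T\ge n^{CR^{-1/k}}$, some algorithm with space $n^{1-1/k}(\log n)^{O(1/R)}$ has swap regret at most $R$ on every oblivious input.
\end{enumerate}
\end{theorem}

For small constant $R$, the number of days needed in space $n^\alpha$ is thus a staircase:
\[
\begin{array}{c|cccc}
\alpha\in & (0,\frac12)&(\frac12,\frac23)&(\frac23,\frac34)&\cdots\\[3pt]\hline
\rule{0pt}{15pt}\text{days} & n^{\Theta(R^{-1})}&n^{\Theta(R^{-1/2})}&n^{\Theta(R^{-1/3})}&\cdots
\end{array}
\]
The hidden constants depend only on $\alpha$. At $R=n^{-c}$, part (1) demands $\exp(n^{\Omega(1)})$ days for a task that takes $\poly(n)$ days with unrestricted memory. In particular, no algorithm with space $n^{0.99}$ has swap regret $\poly(n)\,T^{-\Omega(1)}$, although polylogarithmic space gives such a rate for external regret. Nearly linear space restores polynomial convergence.

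\begin{theorem}[Polynomial convergence]\label{thm:linear}
There is $T_0=\tO(n^2/R^2)$ such that, for $T\ge T_0$, swap regret $R$ can be achieved in space $\tO(n/R)$ on oblivious inputs and in space $\tO(n^{3/2}/R^2)$ on adaptive inputs.
\end{theorem}

This last theorem is a short reduction to \cite{PR23}. We do not determine the behavior exactly at the thresholds $\alpha=k/(k+1)$, or whether nearly linear space allows polynomial convergence on adaptive inputs.

\paragraph{Overview of the lower bounds.}
The experts form $L$ levels, whose rewards increase from $1/2$ towards $1$. Each level divides time into blocks, and blocks into slots. A few hidden \emph{winners} pay throughout a block. In each slot, a large new set of \emph{decoys} pays the same amount. The algorithm can see who is paying, but to recognize a winner it must find a common element of sets that do not fit in its memory. So it follows decoys. Each decoy is assigned a winner of the next level that pays when the decoy does, and this swap gains $1/(2L)$ per day.

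The horizon is much longer than $n$, so experts must be reused while the swap stays fixed. In the simplest version, the slots of one level are the blocks of the next, and blocks have types that recur periodically. Against space $S$ we need more than $S$ types, so that winners cannot be memorized, and more than $S$ decoys per type. This works up to $S\approx\sqrt n$.

For larger $S$ there is room for only $b\approx n/S$ decoy sets, so the next level has too few types. We protect its winners by letting its decoys change on the \emph{slowest} time scale. The algorithm then faces $b$ interleaved searches that share one memory. After this reset, later levels must descend through the time scales again. With $k$ nested layers of this construction, about $D^k$ levels cover $D$ time scales. This gives $R\approx D^{-k}$ at $T=n^{\Theta(D)}$, provided that $b^k>S$.

An adaptive adversary can also stop paying an expert for a while once it has been followed. Memorized winners are then of little use, and an instance with constant $D$ can be repeated forever.

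\paragraph{Overview of the algorithms.}
We build a chain of $L$ strategies, each earning about as much as the best swap of its predecessor. A random member then has swap regret about $1/L$. Normally each link costs either linear space or a polynomial factor in time. We give an external regret algorithm whose choices, with few exceptions, lie in a short list fixed in advance. After such a link, the next strategy can afford a learner for each member of the list, and can run it on the slowest time scale. These resets mirror those of the lower bound, and fit about $D^k$ links into $D$ time scales.

\subsection{Related Work}
\paragraph{The experts problem in small space.}
Besides the works above, \cite{ACNS23} improved the bounds of \cite{PZ23}, and \cite{BGWWZ26,BCC26,XWHGS26} study polylogarithmic space under bandit feedback. These papers do not address swap regret. Hiding a good expert among noisy ones goes back to \cite{SWXZ22}. We take three ideas from \cite{PR23}: hiding experts through set disjointness, penalizing recently followed experts, and combining a random sample of experts with a pool of those that beat it.

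\paragraph{Swap regret.}
The telescoping argument for chains comes from \cite{DDFG24,PR24}. The case $k=1$ of Theorem~\ref{thm:oblivious}(2) is essentially their reduction applied to a small-space learner. The same papers prove lower bounds for unrestricted memory from hierarchical instances, which inspired our levels. Those bounds necessarily stop at $\tO(n/R^2)$ days. Theorem~\ref{thm:linear} uses one learner per expert, as in \cite{BM07}, and replaces their fixed point by an average along a walk, as in \cite{ZAFS24}.

\paragraph{Space--time trade-offs.}
Raz \cite{Raz16} proved that limited memory makes parity learning exponentially slower. Our proofs use a different tool, the direct sum property of information \cite{BJKS04}. Our reset schedules resemble the binomial transforms of Bentley and Saxe \cite{BS80}.

\section{Preliminaries}
\paragraph{Notation.}
The space of an algorithm is the number of bits it carries from one day to the next. Our lower bounds also give the algorithm the current date and an unlimited read-only random string. Our algorithms use only fresh random bits. The notation $\tO$ hides factors $\polylog(n/R)$. For a sequence of experts $a=(a(t))_t$, let
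\[
\Swap(a)=\max_\phi\sum_t\big(r_t(\phi(a(t)))-r_t(a(t))\big).
\]

\subsection{Information Theory}
Information is measured in bits, and $\TV$ is total variation distance. We use two standard facts. If $X_1,\dots,X_m$ are independent, then $\sum_aI(X_a;Z)\le I(X_1,\dots,X_m;Z)$. If $X$ is a bit with mean $p>0$, then Pinsker's inequality gives
\begin{equation}\label{eq:pinsker}
\TV\big((V\mid X=1),\,V\big)\le\sqrt{I(X;V)/(2p)} .
\end{equation}

\begin{lemma}[Planting an element]\label{lem:plant}
Let $G_1,\dots,G_m$ be independent bits with mean $p>0$. Let $Z$ be jointly distributed with them and take at most $2^S$ values. Let $C_1,\dots,C_m$ be independent bits with mean $1-\theta\in(0,1)$, independent of $(G,Z)$. Put $Y=\{a:G_a=C_a=1\}$. Then:
\begin{enumerate}
\item[(1)] $\displaystyle\sum_a\TV\big(((Z,Y)\mid a\in Y),\ (Z,Y\cup\{a\})\big)\le\sqrt{\frac{mS}{2\theta p}}$.
\item[(2)] For every random variable $Z'$ with at most $2^S$ values,
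$\displaystyle\sum_a\TV\big((Z'\mid a\in Y),\,Z'\big)\le\sqrt{\frac{mS}{2(1-\theta)p}}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U_a=G_a$ if $C_a=1$, and $U_a=*$ otherwise. The bits $G_a$ remain independent given $U$, so
\[
S\ge\sum_aI(G_a;Z\mid U)=\theta\sum_aI(G_a;Z\mid U_{-a})=\theta\sum_aI(G_a;Z,U_{-a}),
\]
where $U_{-a}$ omits coordinate $a$. Conditioning on $a\in Y$ has the same effect on $(Z,U_{-a})$ as conditioning on $G_a=1$. Also, $Y\cup\{a\}$ is a function of $U_{-a}$. Part (1) now follows from \eqref{eq:pinsker} and Cauchy--Schwarz. Part (2) follows in the same way from $\sum_aI(\mathbf 1[a\in Y];Z')\le S$.
\end{proof}

\subsection{Algorithms for External Regret}
We use three known results. In this subsection regret is external and is summed over the rounds.

\begin{lemma}[Multiplicative weights; Theorem 2.2 of \cite{CL06}]\label{lem:mw}
With at most $m$ options, at most $K$ rounds and rewards in $[0,\rho]$, multiplicative weights has expected regret at most $\rho\sqrt{K\ln m}$. It stores only the total reward of each option.
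\end{lemma}

\begin{theorem}[Theorems 1.1 and 1.2 of \cite{PR23}]\label{thm:pr}
Let $\polylog(nM)\le S\le n$. There are algorithms with space $S$ whose regret over $M$ rounds is, up to factors $\polylog(nM)$, at most $\sqrt{nM/S}$ on oblivious inputs and at most $\max\{\sqrt{nM/S},\sqrt nM/S\}$ on adaptive inputs. Both bounds hold with probability $1-(nM)^{-\omega(1)}$.
\end{theorem}

\begin{theorem}[Theorem 3 of \cite{BGWWZ26}]\label{thm:bandit}
For $M\ge n$, there is an algorithm with space $\polylog(nM)$ that sees only the reward of the expert it follows and, on oblivious inputs of length $M$, has regret $nM^{2/3}\polylog(M)$ with probability $1-1/\poly(nM)$.
\end{theorem}

\section{Lower Bounds for Oblivious and Adaptive Inputs}
We prove Theorem~\ref{thm:adaptive} and Theorem~\ref{thm:oblivious}(1) with two versions of one construction. Fix $k\ge1$, $\alpha<k/(k+1)$, and an integer $q\ge9$ with $\alpha<\frac{kq-8}{(k+1)q+10}$. Put
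\[
B=\big\lfloor n^{1/((k+1)q+10)}\big\rfloor,\qquad b=B^q,\qquad N=B^{(k+1)q+9},\qquad S=B^{kq-8}.
\]
Throughout, $n$ is large in terms of $k$, $q$ and $\alpha$, so that $n^\alpha\le S$. Let $D\ge1$ be an integer with
\begin{equation}\label{eq:D}
128\,(D+1)^{2k}\le B.
\end{equation}

\subsection{The Hard Instances}
A \emph{cycle} consists of $B^D$ days, numbered $0,\dots,B^D-1$. The \emph{oblivious instance} has one cycle. The \emph{adaptive instance} has $D=kq$ and any number of cycles. Days are always numbered within their cycle.

Write $t$ in base $B$, with position $1$ the most significant and with zeros at all positions $\le0$. For an integer $s\le D$, let
\[
x_s(t)=\lfloor t/B^{D-s}\rfloor\bmod b .
\]
This is the number formed by the digits at positions $s-q+1,\dots,s$. It is zero when $s\le0$.

\paragraph{Levels.}
The \emph{levels} are the integer tuples $(s_1,\dots,s_k)$ with
\[
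0\le s_1\le D,\qquad \min\{0,\,s_{a-1}-q\}\le s_a\le s_{a-1}-q\quad(2\le a\le k).
\]
Number them $0,\dots,L-1$ in lexicographic order. Since $0\le s_a+(a-1)q\le D$, we have $L\le(D+1)^k$.

The \emph{pivot} of a level is the largest $i\ge2$ with $s_i<s_{i-1}-q$, or $i=1$ if there is none. In both cases $s_i\ge0$, and $s_i=D$ holds exactly at the last level. At any other level, the next tuple is obtained by increasing $s_i$ by one and giving the later entries their smallest allowed values. These values are all at most zero.

\paragraph{Time at one level.}
Fix a level with pivot $i$.
\begin{itemize}
\item Each cycle is divided into $B^{s_i}$ equal intervals called \emph{blocks}. Each block is divided into $B$ equal intervals called \emph{slots}. The \emph{residue} of a slot is the value of $x_{s_i+1}$ on it. The slots of a block have distinct residues. At the last level, a block is a single day and counts as one slot.
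\item The \emph{context} of day $t$ is $(x_{s_1}(t),\dots,x_{s_{i-1}}(t))$. It is read from disjoint sets of digits at positions greater than $s_i+1$. Hence all $Q=b^{i-1}$ contexts occur equally often in every slot.
\item The blocks are partitioned into \emph{periods} of $P=\min\{b^{k-i+1},B^{s_i}\}$ consecutive blocks. In the adaptive instance $s_i\le(k-i+1)q$, so the periods are the cycles.
\item The \emph{node} of day $t$ is $(x_{s_1}(t),\dots,x_{s_k}(t))$. The entries $s_i,\dots,s_k$ are spaced exactly $q$ apart, so a node is the same as a context together with the position of a block in its period.
\end{itemize}
Level $0$ has a single node. The description of the next tuple gives the following link between consecutive levels:
\begin{equation}\label{eq:link}
\text{node of day $t$ at level $\ell+1$}=(\text{its context at level $\ell$},\ \text{its residue at level $\ell$},\ 0,\dots,0).
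\end{equation}

We also partition each slot into \emph{groups} of $u$ days. In the oblivious instance, $u=Q$ and a group has one day of each context. In the adaptive instance, the whole slot is one group. In both cases
\begin{equation}\label{eq:u}
Q\le u\le b^k,\qquad\text{and}\qquad BuP\ge b^k\ \text{ if there is more than one period.}
\end{equation}
To see the last claim, note that an oblivious level with several periods has $uP=b^k$. In the adaptive instance, $Bu$ is at least the length of a block, so $BuP\ge B^D=b^k$.

\paragraph{Experts and rewards.}
Each level owns $N$ experts, with $N/Q$ of them assigned to each context. This uses $LN\le n$ experts, and the others always have reward zero. The following random choices are all independent.
\begin{itemize}
\item \emph{Winner data.} For each of the $P$ positions in a period, each expert is a \emph{winner} with probability $p=Bu/N$. This choice is made once. In every block, each expert is \emph{muted} with probability $B^{-2}$, by a fresh coin. A \emph{lit winner} of a block is a winner for its position that is not muted in it.
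\item \emph{Decoy data.} Each expert has a uniform \emph{tag} in $\{0,\dots,b-1\}$, chosen once, and a fresh fair coin in every slot. It is a \emph{lit decoy} of a slot if its tag equals the residue and its coin shows heads. The last level has no decoys.
\end{itemize}
An expert is \emph{lit} in a slot if it is a lit winner of the block or a lit decoy of the slot. An expert of level $\ell$ has reward $\frac12+\frac{\ell}{2L}$ on days of its own context on which it is lit. Otherwise its reward is zero.

The adaptive instance has one more rule. Once the algorithm has followed an expert, that expert is \emph{barred} on the remaining days of the current slot of its level. A barred expert has reward zero. In both instances, therefore, an expert pays the algorithm at most once per group.

\subsection{Proof of the Lower Bounds}
The main step is the following lemma, which we prove in Section~\ref{sec:hide}.

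\begin{lemma}[Winners stay hidden]\label{lem:hide}
Run an algorithm with space $S$ on either instance, for a whole number of cycles. For each level, the expected fraction of days on which the algorithm gets a positive reward from a lit winner of that level is at most $4/B^2$.
\end{lemma}

\begin{lemma}[Swap regret of the instances]\label{lem:regret}
Every algorithm with space $S$ has swap regret at least $1/(12L)$ on the first $T$ days of the oblivious instance if $B^{D-1}\le T\le B^D$, and on the first $T$ days of the adaptive instance if $T\ge B^D$.
\end{lemma}
\begin{proof}
Extend the run to the end of its cycle by following a fixed expert. The extended run has at most $BT$ days.

The winners of a node are the experts of its context that are winners for its position. For every node choose a \emph{target} uniformly among its winners, or arbitrarily if it has none. These choices do not affect the run. Call a day \emph{regular} if both of the following hold:
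\begin{enumerate}
\item[(a)] the algorithm does not get a positive reward from a lit winner;
\item[(b)] at every level $\ell$, the target of the current node has reward $\frac12+\frac\ell{2L}$.
\end{enumerate}

Lemma~\ref{lem:hide} bounds the failures of (a). Condition (b) can fail at a level for three reasons. First, the node may have fewer than $Bu/(2Q)$ winners. Their number is binomial with mean $Bu/Q\ge B$, so this has probability at most $e^{-B/8}\le B^{-2}$. Second, the target may be muted, which has probability $B^{-2}$.

Third, the node may have enough winners but a barred target. Each choice of the algorithm bars one expert. This affects at most $u/Q$ days of that expert's context, all with the same node. Given the winner data and the whole run, the barred expert is the target of that node with probability at most $2Q/(Bu)$. So each choice spoils at most $2/B$ days in expectation.

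Altogether, the expected number of irregular days among the first $T$ is at most
\[
L\cdot\frac{6}{B^2}\cdot BT+\frac{2T}B\le\frac{8LT}{B}.
\]

Now define two swaps. The map $\phi_1$ sends an expert of level $\ell<L-1$, with context $y$ and tag $g$, to the target of the node $(y,g,0,\dots,0)$ of level $\ell+1$, if that node exists. It fixes all other experts. The map $\phi_2$ sends every expert to the target of level $0$. Let $\gamma_1(t)$ and $\gamma_2(t)$ be their gains on day $t$, and let $\Delta=1/(2L)$.

Consider a regular day. If the algorithm earns zero, then $\gamma_1\ge0$ and $\gamma_2=1/2$. Otherwise it follows a lit decoy of the current context. Then $\gamma_1=\Delta$ by \eqref{eq:link}, and $\gamma_2\ge-1/2$. In both cases $\gamma_1+\Delta\gamma_2\ge\Delta/2$. On an irregular day, $\gamma_1+\Delta\gamma_2\ge-1-\Delta\ge\Delta/2-2$. Hence the swap regret $R$ satisfies
\[
(1+\Delta)R\ge\frac1{4L}-\frac{16L}B\ge\frac1{8L},
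\]
by \eqref{eq:D}. Since $1+\Delta\le3/2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}(1)]
Let $D=\lfloor\log_BT\rfloor+1$. If \eqref{eq:D} holds, the oblivious instance is a distribution over oblivious inputs, and Lemma~\ref{lem:regret} gives $(D+1)^k\ge1/(12R)$. If \eqref{eq:D} fails, then $(D+1)^k>\sqrt{B/128}\ge n^c\ge1/R$ for small enough $c$. In both cases $\log_BT\ge(12R)^{-1/k}-2$. As $B=n^{\Omega(1)}$ and $R\le c$, this gives the claim for small enough $c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Choose $k$ with $\alpha<k/(k+1)$. If $T\ge b^k$, use the adaptive instance. Otherwise use the oblivious instance with $D=\lfloor\log_BT\rfloor+1\le kq$. Condition \eqref{eq:D} holds for large $n$, and Lemma~\ref{lem:regret} gives the theorem with $R_\alpha=1/(12(kq+1)^k)$.
\end{proof}

\subsection{Proof That Winners Stay Hidden}\label{sec:hide}
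\begin{proof}[Proof of Lemma~\ref{lem:hide}]
Fix the level. Condition on the algorithm's random bits and on the data of all other levels.

Let $Z_\sigma$ be the memory at the start of slot $\sigma$. In the adaptive instance, we also include in $Z_\sigma$ the list of experts followed so far in the current cycle, which determines who is barred at every level. Then $Z_\sigma$ and the lit set of slot $\sigma$ determine both the choices in that slot and $Z_{\sigma+1}$. The variable $Z_\sigma$ takes at most $2^{S'}$ values, where $S'=B^{kq+1}\ge S+b^k\log_2n$. At the start of a period it takes at most $2^S$ values, and at the start of the first period it is constant. Our parameters satisfy
\begin{equation}\label{eq:small}
\sqrt{S'b/N}=B^{-4},\qquad B/b\le B^{-4},\qquad 2bu/N\le B^{-4}.
\end{equation}

Fix a period, and choose one group in each of its slots. Let $O_\sigma$ be the set of experts of this level that are followed in the chosen group of slot $\sigma$. Thus $|O_\sigma|\le u$. Let $W_\sigma$ be the set of lit winners of the block containing $\sigma$. We will show that
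\begin{equation}\label{eq:goal}
\E_{j,\sigma}\,\Pr[\,j\in O_\sigma\mid j\in W_\sigma\,]\le4B^{-3},
\end{equation}
where $j$ is a uniform expert of the level and $\sigma$ is a uniform slot of the period. Since $\Pr[j\in W_\sigma]\le p$, the average of $\E|O_\sigma\cap W_\sigma|$ is then at most $4pN/B^3=4u/B^2$. An expert pays at most once per group, so the lemma follows by averaging over groups and periods.

For slots $\rho\le\sigma$ of one block, consider the modified run in which $j$ is added to the lit sets of the slots $\rho,\dots,\sigma$. Let $\pi(j,\rho,\sigma)$ be the probability that $j\in O_\sigma$ in this run.

\medskip\noindent\emph{Step 1: earlier periods reveal little.}
Condition on the decoy data. Apply Lemma~\ref{lem:plant}(1) with the following variables: $G$ consists of the $NP$ winner bits, $C$ records who is not muted in each block of this period, and $Z$ is the state at the start of the period. The run during the period is a function of $(Z,Y)$. Adding an element to $Y$ lights one expert throughout one block. So, with $\sigma_0$ denoting the first slot of the block of $\sigma$,
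\[
\E_{j,\sigma}\Pr[\,j\in O_\sigma\mid j\in W_\sigma\,]\le\E_{j,\sigma}\,\pi(j,\sigma_0,\sigma)+B^{-3}.
\]
Indeed, the error is zero in the first period. In later periods it is at most $\sqrt{SB^2/(BuP)}\le B^{-3}$, by \eqref{eq:u}. The decoy data are independent of the event $j\in W_\sigma$, so we may remove the conditioning.

At the last level a block is one day, and the choice on that day precedes its rewards. Hence $\E_j\,\pi(j,\sigma,\sigma)\le1/N$, and \eqref{eq:goal} follows. Assume from now on that the level is not the last.

\medskip\noindent\emph{Step 2: one extra lit expert is forgotten.}
Fix $\rho<\sigma$ in one block. Condition on the winner data and on the decoy coins of all slots except $\rho$. For each of the slots $\rho+1,\dots,\sigma$, condition also on the set of experts whose tag is its residue. The lit sets of these slots are now fixed.

Call an expert \emph{free} if its tag is none of those residues. The expected fraction of experts that are not free is at most $B/b$. For the free experts, the indicators $G_j$ that the tag equals the residue of $\rho$ are independent, with a common mean of at least $1/b$. Let $C$ consist of their coins in slot $\rho$. These are independent of $(G,Z_\rho)$. The set $Y$ of Lemma~\ref{lem:plant} is now the set of lit decoys of $\rho$, and $Z_{\rho+1}=f(Z_\rho,Y)$ for a fixed function $f$.

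Apply both parts of Lemma~\ref{lem:plant} with $\theta=1/2$, passing through the law of $Z_{\rho+1}$ given $j\in Y$. This gives
\[
\sum_{j\text{ free}}\TV\big(f(Z_\rho,Y\cup\{j\}),\,Z_{\rho+1}\big)\le2\sqrt{NS'b}.
\]
From slot $\rho+1$ through slot $\sigma$, the runs defining $\pi(j,\rho,\sigma)$ and $\pi(j,\rho+1,\sigma)$ read the same fixed lit sets. Removing the conditioning and using \eqref{eq:small}, we get
\[
\E_j\,\pi(j,\rho,\sigma)\le\E_j\,\pi(j,\rho+1,\sigma)+3B^{-4}.
\]

\medskip\noindent\emph{Step 3: within one slot, the extra expert looks like a decoy.}
Use the same conditioning with $\rho=\sigma$. All experts are free, and $\Pr[j\in Y]=1/(2b)$. The set $O_\sigma$ is a function of $(Z_\sigma,Y)$. By Lemma~\ref{lem:plant}(1),
\[
\E_j\,\pi(j,\sigma,\sigma)\le\E_j\Pr[\,j\in O_\sigma\mid j\in Y\,]+\sqrt{S'b/N}\le\frac{2bu}N+B^{-4}\le3B^{-4}.
\]
At most $B-1$ applications of Step 2 now give $\E_j\,\pi(j,\sigma_0,\sigma)\le3B^{-3}$. Together with Step 1, this proves \eqref{eq:goal}.
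\end{proof}

\section{Algorithms for Swap Regret}
In this section, $\eps=R/C_1$ for a large absolute constant $C_1$, and $L=\lceil1/\eps\rceil$. It suffices to obtain swap regret $O(\eps)$. We round rewards down to multiples of $1/L$, which changes swap regret by at most $\eps$. Both algorithms rest on the following observation from \cite{DDFG24,PR24}.

\begin{lemma}[Chains]\label{lem:chain}
For sequences of experts $a_0,\dots,a_L$, let
\[
\mathcal E_\ell=\max_\phi\sum_tr_t(\phi(a_{\ell-1}(t)))-\sum_tr_t(a_\ell(t)).
\]
Then $\sum_{\ell=0}^{L-1}\Swap(a_\ell)\le T+\sum_{\ell=1}^L\mathcal E_\ell$.
\end{lemma}
\begin{proof}
We have $\Swap(a_{\ell-1})=\mathcal E_\ell+\sum_tr_t(a_\ell(t))-\sum_tr_t(a_{\ell-1}(t))$. Sum over $\ell$.
\end{proof}

\subsection{A Simple Algorithm with Polynomial Convergence}
\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Theorem~\ref{thm:pr} gives a learner with expected total external regret at most $\eps M$ over $M=\tO(n/\eps^2)$ rounds. Its space is $\tO(1)$ on oblivious inputs and $\tO(\sqrt n/\eps)$ on adaptive inputs. (If this exceeds $n$, use multiplicative weights.) Keep a copy for each pair $(\ell,j)\in[L]\times[n]$, and restart it after every $M$ rounds of its own.

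On day $t$, put $a_0(t)=1$. For $\ell=1,\dots,L$, let $a_\ell(t)$ be the choice of copy $(\ell,a_{\ell-1}(t))$. Follow $a_\ell(t)$ for a fresh uniform $\ell\in\{0,\dots,L-1\}$, and then give $r_t$ to the $L$ copies that were used.

On an oblivious input, the input of a copy is determined by the rewards and the coins of copies with smaller $\ell$. It is therefore oblivious for that copy. On an adaptive input, the rest of the system sees only the outputs of the copy, and $r_t$ is fixed before the output of day $t$. So the guarantee of the learner applies in both cases. Pad unfinished runs with zero rewards. At most $T/M+n$ runs start for each $\ell$, so $\E\,\mathcal E_\ell\le\eps(T+nM)\le2\eps T$ when $T\ge nM$.

For each $\phi$, the gain of $\phi$ on the followed experts differs from its average gain on $a_0,\dots,a_{L-1}$ by a martingale with increments in $[-2,2]$. By Azuma's inequality, the expected maximum of this difference over the $n^n$ maps is $O(\sqrt{Tn\log n})=O(\eps T)$. Lemma~\ref{lem:chain} bounds the regret. The space is that of $nL$ copies.
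\end{proof}

\subsection{An External Regret Algorithm That Uses Few Experts}
For the rest of the paper, inputs are oblivious, $\eps$ is fixed and $n$ is large. By Theorem~\ref{thm:bandit}, there is an integer $M_0=n^{O(1)}$, with an absolute exponent, and an algorithm \Track{} with the following guarantee. On any list of at most $n$ experts, its average external regret over $M_0$ rounds is at most $n^{-4}$ with probability at least $1-n^{-4}$. It uses $\polylog(n)$ space and needs only the reward of its own choice.

Our subroutine \Focus{} runs on a \emph{window} of $\poly(n)$ days. The window is divided into $n^6$ equal \emph{epochs}, and each epoch into $M_0$ equal \emph{steps}. Only the days in a set $A$ count. This set is fixed in advance but revealed online. The subroutine has read access to a list $H$ of length $m\le n$. Either $H$ consists of $m$ independent uniform experts, or $H=[n]$ and $m=n$.

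\begin{lemma}[Few experts outside a list]\label{lem:focus}
Before each step, \Focus{} outputs an expert for the whole step and a flag in $\{0,1\}$, with the following properties.
\begin{enumerate}
\item[(1)] Experts with flag $1$ belong to $H$. At most $V=O(\eps^{-3}\log^2n)$ distinct experts get flag $0$.
\item[(2)] The space is $(n/m)\polylog(n)$.
\item[(3)] The expected total external regret on the days of $A$ is $O(\eps|A|+n^{-4}\,|\text{window}|)$. The expectation is over $H$ and the coins of \Focus{}.
\end{enumerate}
\end{lemma}

To describe the algorithm, divide all numbers of days and all total rewards by the length of an epoch. In these units, let the \emph{weight} $w_e\in[0,1]$ be the number of days of $A$ in epoch $e$. Let $g_e(j)\in[0,w_e]$ be the reward of expert $j$ on those days. Put
\[
K=\lceil\eps^{-2}\ln(n+1)\rceil,\qquad\omega_h=n(1+\eps)^h,\qquad V=K\lceil\log_{1+\eps}n^6\rceil .
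\]
The epochs are grouped into \emph{phases} $h=0,1,\dots$, each made of $K$ \emph{segments}. A segment of phase $h$ ends with the first epoch at which its weight reaches $\omega_h$, so its weight is at most $2\omega_h$. The last segment and the last phase may be incomplete. This division depends only on $A$, and it has at most $V$ segments.

\begin{algorithm}[htb]
\caption{\Focus{}}
\begin{algorithmic}[1]
\State Keep a pool of experts, initially empty, with capacity $\lceil4Vn/(\eps m)\rceil$.
\State In every epoch $e$, simulate a fresh copy of \Track{} on $H$, with one round per step. Give it the reward of its choice on the days of $A$ in the step, divided by the length of the step. Let $v_e\in[0,w_e]$ be its reward in the epoch, in the same units as $g_e$.
\State In every epoch $e$, measure $g_e(j_e)$ for a fresh uniform expert $j_e$. If $g_e(j_e)>v_e+n^{-4}$, \emph{nominate} $j_e$ with probability $nw_e/\omega_h$, where $h$ is the current phase. A nominee joins the pool if there is room.
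\State At the start of every phase, restart multiplicative weights, with one round per segment. Its options are ``follow \Track{}'' and the current members of the pool.
\State In every segment, use the option drawn by multiplicative weights. Output flag $1$ if this option is \Track{}, and flag $0$ otherwise.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:focus}]
Each segment gives flag $0$ to at most one expert, which proves (1). The algorithm stores \Track{}, the pool, one counter per option and $O(1)$ further counters, which proves (2).

For (3), let $W=\sum_ew_e$, and let $F$ be the last phase. The completed phases give $W\ge K\sum_{h<F}\omega_h=K(\omega_F-n)/\eps$. Hence
\begin{equation}\label{eq:phases}
K\omega_F\le\eps W+Kn,\qquad\sum_{h\le F}K\omega_h\le2W+Kn .
\end{equation}

We first bound the chance that a nominee finds the pool full. If $g_e(j_e)>v_e+n^{-4}$, then either \Track{} failed in epoch $e$ or $j_e$ is strictly better than every member of $H$. By symmetry, the latter has probability at most $1/(m+1)$. So the test succeeds with probability at most $2/m$, and each segment produces at most $4n/m$ nominations in expectation. By Markov's inequality, the number of nominations exceeds the capacity with probability at most $\eps$.

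Let $j^*$ be the best expert on $A$. Condition on $H$ and on the coins of all copies of \Track{}. Call epoch $e$ \emph{good} if $g_e(j^*)>v_e+n^{-4}$. Call phase $h$ \emph{rich} if its good epochs have total weight at least $\eps K\omega_h$. Good epochs of phase $h$ nominate $j^*$ independently, with probabilities $w_e/\omega_h$. So the first rich phase, if there is one, fails to nominate $j^*$ with probability at most $e^{-\eps K}\le\eps$.

Thus, except with overall probability $2\eps$, the expert $j^*$ is an option in every phase after the first rich one. The exceptional event costs at most $2\eps W$ in expectation. Outside it, compare the best option of each phase with $j^*$.
\begin{itemize}
\item In a phase $h$ that is not rich, \Track{} trails $j^*$ by at most $\eps K\omega_h$, plus $n^{-4}$ per epoch.
\item The first rich phase has weight at most $2K\omega_F$.
\item In all later phases, the best option is at least as good as $j^*$.
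\end{itemize}
The options and their rewards do not depend on the draws of multiplicative weights. By Lemma~\ref{lem:mw}, its expected regret in phase $h$ is at most $2\omega_h\sqrt{K\ln(n+1)}\le2\eps K\omega_h$.

By \eqref{eq:phases}, these terms sum to $O(\eps W+Kn+n^2)=O(\eps W+n^2)$. The window has $n^6$ epochs, so this is (3).
\end{proof}

\subsection{An Optimal Algorithm in Sublinear Space}
Fix $k$, and put
\[
b=\lceil n^{1/k}\rceil,\qquad D=\lceil kL^{1/k}\rceil,\qquad M=n^6M_0 .
\]
Assume for now that $T=M^D$. For $0\le d\le D$, divide the horizon into $M^d$ equal intervals, called \emph{$d$-intervals}.

A \emph{stage} is a tuple $(d_1,\dots,d_i)$ with $1\le i\le k$ and $D\ge d_1\ge\dots\ge d_i\ge1$. List the stages in dictionary order, so that a tuple precedes its extensions. For $k=2$, the list begins
\[
(1),\ (1,1),\ (2),\ (2,1),\ (2,2),\ (3),\ (3,1),\ \dots
\]
The number of stages is $\binom{D+k}{k}-1\ge(1+D/k)^k-1\ge L$.

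On each day $t$ we put $a_0(t)=1$ and make $L$ \emph{moves}. Move $\ell$ produces an expert $a_\ell(t)$ and a flag $f_\ell(t)$. Move $1$ is at the first stage. After flag $1$ the next move advances one stage, and after flag $0$ it stays at the same stage. So the string $f_{<\ell}(t)$ of earlier flags determines the stage $(d_1,\dots,d_i)$ of move $\ell$. It also determines three further objects.
\begin{itemize}
\item The \emph{anchor} $\ell^\circ$ of the move. If $i=1$, it is $0$. Otherwise it is the unique earlier move that was at stage $(d_1,\dots,d_{i-1})$ and produced flag $1$.
\item The \emph{list} of the move. If $i=k$, it is $[n]$. Otherwise it consists of $b^i$ independent uniform experts. We draw such a list once for each flag string, independently.
\item The windows of the move, which are the $(d_i-1)$-intervals, and its steps, which are the $d_i$-intervals.
\end{itemize}

\begin{algorithm}[htb]
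\caption{Swap regret in sublinear space}\label{alg:main}
\begin{algorithmic}[1]
\State Draw the lists and a uniform index $\lambda\in\{0,\dots,L-1\}$.
\For{each day $t$}
\For{$\ell=1,\dots,L$}
\State Form the key $\big(f_{<\ell}(t),\ \text{current window},\ a_{\ell^\circ}(t),\ a_{\ell-1}(t)\big)$.
\State Let $(a_\ell(t),f_\ell(t))$ be the current output of the copy of \Focus{} with this key.
\State Put day $t$ in the set $A$ of that copy.
\EndFor
\State Follow $a_\lambda(t)$, update the copies, and discard those whose window has ended.
\EndFor
\end{algorithmic}
\end{algorithm}

Each copy uses the list and the steps of its move, and has its own coins. It is created when its key first occurs. No earlier day belongs to its set $A$, so we can bring it up to date by running it on zero rewards.

\begin{lemma}[Few keys]\label{lem:keys}
Fix a flag string of length $\ell-1$, with stage $(d_1,\dots,d_i)$, and one of its windows. At most $b^{i-1}V^L$ keys with this string and this window occur.
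\end{lemma}
\begin{proof}
Consider only the days of the window that have the given flags. The expert $a_{\ell^\circ}(t)$ takes at most $b^{i-1}$ values on them. Indeed, it is constant if $i=1$, and otherwise it has flag $1$ and lies in a fixed list of length $b^{i-1}$. Fix its value. We must show that $a_{\ell-1}(t)$ takes at most $V^L$ values.

The moves strictly between $\ell^\circ$ and $\ell$ come in two runs. Those in the first run are at stages strictly between $(d_1,\dots,d_{i-1})$ and $(d_1,\dots,d_i)$. Such a stage extends $(d_1,\dots,d_{i-1})$, and all its further entries are at most $d_i-1$. Hence our entire window lies inside a single step of such a move, and the anchor of the move is at least $\ell^\circ$. By induction along the run, each of these moves has the same key on all the days under consideration. Since these days lie in one step, it also has the same output.

The moves in the second run are at stage $(d_1,\dots,d_i)$ itself and have flag $0$. They have the same anchor and window as move $\ell$, so only the last entry of their key can vary. By Lemma~\ref{lem:focus}(1), each of them multiplies the number of possible experts by at most $V$.
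\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:oblivious}(2)]
We first bound the space. There are fewer than $2^L$ flag strings, each with one current window. By Lemmas~\ref{lem:focus} and~\ref{lem:keys}, the copies for a stage of length $i<k$ use space
\[
b^{i-1}V^L\cdot(n/b^i)\polylog(n).
\]
For $i=k$ they use space $b^{k-1}V^L\polylog(n)$. Each random list has at most $b^{k-1}$ entries, and $[n]$ need not be stored. Since $\eps$ and $k$ are fixed, the total is $n^{1-1/k}(\log n)^{O(1/R)}$.

To bound the regret, fix $\ell$ and condition on the lists and coins of all moves before $\ell$. This fixes the key of move $\ell$ on every day. Each copy used by move $\ell$ therefore has a fixed set $A$, independent of its list and its coins, and Lemma~\ref{lem:focus}(3) applies.

These sets $A$ partition the days, and $a_{\ell-1}$ is constant on each of them. So $\mathcal E_\ell$ is at most the sum of the external regrets of the copies. For each flag string, the windows partition the horizon, and each window has at most $n^2$ keys. Hence
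\[
\E\,\mathcal E_\ell=O\big(\eps T+2^Ln^2\cdot n^{-4}T\big)=O(\eps T).
\]
The sequences $a_0,\dots,a_L$ do not depend on $\lambda$. By Lemma~\ref{lem:chain},
\[
\E\,\Swap(a_\lambda)\le T/L+O(\eps T)=O(\eps T).
\]

Finally, for any $T\ge M^D/\eps$, restart Algorithm~\ref{alg:main} every $M^D$ days. The quantity $\Swap$ is subadditive over consecutive intervals, and the last incomplete interval costs at most $\eps T$. Since $M=n^{O(1)}$ and $D=O(kR^{-1/k})$, we have $M^D/\eps\le n^{CR^{-1/k}}$ for a constant $C=C(k)$ and all large $n$.
\end{proof}

\end{document}
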